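\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newenvironment{renum}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{pro}[subsection]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{conjx}[thmx]{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}
\newtheorem{dfn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tpq}{T_{p,q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bz}{\boldsymbol{z}}

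\title{On growth and random walks in a tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Tpq$ be the regular tessellation with vertex degree $p$ and face degree $q$. It is proven that in a map on any surface, with vertex degrees at most $p$ and face degrees at most $q$, no sphere has more vertices than the sphere of the same radius in $\Tpq$ (cf.~Thm.~\ref{thm:bishop}). This settles a conjecture of Keller and Peyerimhoff. The opposite inequality holds for maps on the plane with degrees at least $p$ and $q$, provided that $\frac1p+\frac1q\leq\frac12$ (cf.~Thm.~\ref{thm:guenther}).

In both situations the lazy random walk is coupled with the one on $\Tpq$ in such a way that their distances from the starting points are ordered at all times (cf.~Thm.~\ref{thm:walk}). Sharp bounds for return probabilities, Dirichlet eigenvalues and the spectral radius follow.

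The results come from a comparison principle for chamber systems, valid in every rank, which extends Terragni's monotonicity theorem for the growth of Coxeter groups. It also shows that return probabilities on a Coxeter group are monotone in the Coxeter matrix (cf.~Thm.~\ref{thm:cox}).

\medskip
\noindent\textbf{2020 MSC:} 05C10 (Primary), 20F55, 05C81, 52C20 (Secondary).

\smallskip
\noindent\textbf{Keywords:} tessellations, volume comparison, Coxeter groups, random walks.
\end{abstract}

\maketitle

\section*{Introduction}
A bound on the curvature of a Riemannian manifold allows one to compare it with a space of constant curvature. For volumes this is the content of the theorems of Bishop and G\"unther, and there are corresponding results for heat kernels and eigenvalues (cf.~\cite{CY,DGM,Che}). For a graph drawn on a surface, bounds on the degrees of vertices and faces take the place of curvature bounds, and the model is the regular tessellation $\Tpq$ with $p$ faces of degree $q$ around each vertex.

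The isoperimetric side of this analogy is well developed (cf.~\cite{BP,ABH,HaP}); in particular, Oh proved sharp comparison theorems for edge-isoperimetric constants (cf.~\cite{Oh}). Less is known about the number $a_n(G,x)$ of vertices at distance $n$ from a vertex $x$ of $G$, and about the growth rate $\omega(G)=\limsup_n\sqrt[n]{a_n(G,x)}$. Keller and Peyerimhoff obtained comparison results for special values of the face degree. They conjectured that, for $\frac1p+\frac1q\leq\frac12$, one has $\omega(G)\leq\omega(\Tpq)$ for every plane tessellation $G$ without cut locus whose vertex and face degrees are at most $p$ and $q$ (cf.~\cite{KP}). To our knowledge the general case has remained open. The first result proves the inequality radius by radius, on every surface, and with no assumption on the cut locus.

\begin{thm*}[\ref{thm:bishop}]
Let $p,q\geq3$, and let $G$ be a map with vertex degrees at most $p$ and face degrees at most $q$. Then $a_n(G,x)\leq a_n(\Tpq)$ for all vertices $x$ and all $n\in\NN_0$.
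\end{thm*}

As in Riemannian geometry, the opposite inequality requires simple connectivity.

\begin{thm*}[\ref{thm:guenther}]
Let $\frac1p+\frac1q\leq\frac12$, and let $G$ be a map on the plane with vertex degrees at least $p$ and face degrees at least $q$. Then $a_n(G,x)\geq a_n(\Tpq)$ for all vertices $x$ and all $n\in\NN_0$.
\end{thm*}

The method originates in a theorem of Terragni: the spheres of a Coxeter group do not shrink when the entries of its Coxeter matrix are raised (cf.~\cite[Thm.~A]{Te}, and \cite{Yu} for Dyer groups). His idea is to read a reduced word of one group in the other one, and to control the outcome by Tits' solution of the word problem (cf.~\cite{Ti}). The flags of a map behave like a Coxeter group whose matrix varies from place to place, so that words can still be transported. However, the edge metric is not the word metric, and braid moves need not preserve the number of edges travelled. For this reason we transport a word together with all its subsequences (cf.~Prop.~\ref{pro:A}).

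The same construction applies to random walks. Spectral estimates for planar graphs have been obtained from isoperimetric inequalities or from explicit test functions (cf.~\cite{Zu,KP}), and heat kernels have been compared with those of weakly spherically symmetric graphs (cf.~\cite{KLW}). In general $\Tpq$ is not such a graph. Nevertheless it is extremal.

\begin{thm*}[\ref{thm:walk}]
Let $(X_n)$ and $(Y_n)$ be the lazy random walks on $G$ and $\Tpq$, started at $x$ and $o$. Under the hypotheses of Theorem~\ref{thm:bishop} they can be coupled so that $d(x,X_n)\leq d(o,Y_n)$ for all $n$. Under those of Theorem~\ref{thm:guenther} they can be coupled so that $d(x,X_n)\geq d(o,Y_n)$ for all $n$.
\end{thm*}

For instance, among the triangulations of the plane with degrees at least $7$, the $7$-regular one has the largest spectral radius. The underlying Theorems~\ref{thm:inj} and~\ref{thm:coupling} hold in any rank. They apply to manifolds of higher dimension (cf.~Ex.~\ref{exa:high}), and give a probabilistic counterpart of Terragni's theorem (cf.~Thm.~\ref{thm:cox}).

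\section{Growth of maps}\label{s:maps}
A \emph{map} $G$ is a locally finite decomposition of a connected surface without boundary into vertices, edges and polygonal faces, each face having finitely many sides. Loops and multiple edges are allowed, and degrees are counted with multiplicity. The distance in the graph of $G$ is denoted by $d$. For integers $p,q\geq 3$ the map $\Tpq$ lives on the sphere, on the Euclidean plane or on the hyperbolic plane, according to the sign of $\frac1p+\frac1q-\frac12$. It is vertex-transitive, so its base vertex $o$ is mostly omitted from the notation. The numbers $a_n(\Tpq)$ are the coefficients of an explicit rational function (cf.~\cite{FP}).

Let $P$ be the transition matrix of the simple random walk on $G$. It is self-adjoint on the $\ell^2$-space of the vertices weighted by their degrees. The \emph{lazy random walk} has transition matrix $\frac12(1+P)$. Let $\rho_r(G,x)$ be the largest eigenvalue of the restriction of $P$ to the ball of radius $r$ around $x$. The \emph{spectral radius} of $G$ is $\rho(G)=\|P\|=\sup_r\rho_r(G,x)$. Since balls are finite and connected, the Perron--Frobenius theorem gives
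\begin{equation}\label{eq:exit}
\tfrac12\bigl(1+\rho_r(G,x)\bigr)=\lim_{n\to\infty}\PP\bigl(d(x,X_k)\leq r\text{ for all }k\leq n\bigr)^{1/n}
\end{equation}
for the lazy walk $(X_n)$ started at $x$.

\section{Chamber systems}\label{s:chambers}
For Coxeter groups we refer to \cite{BB}, and for CAT(0) spaces to \cite{BH}.

\subsection{Galleries and residues}
Let $S$ be a finite set. A \emph{chamber system} over $S$ is a non-empty set $C$, whose elements are called chambers, with a transitive right action of the words in $S$ such that $css=c$ for all $c\in C$ and $s\in S$. A letter may fix a chamber. A word $\bu$ of length $|\bu|$ describes a \emph{gallery} from $c$ to $c\bu$, and $\delta(c,c\bu)$ is the least length of such a word. A \emph{subsequence} of $\bu$ is a word obtained by erasing some, possibly none, of its letters. The alternating word $sts\dots$ of length $m$ is denoted by $[s,t,m]$.

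For $J\subseteq S$, a \emph{$J$-residue} is an orbit of the words in $J$; its \emph{rank} is $|J|$. For $s\neq t$ put
\[m_{s,t}(c)=\inf\{k\geq1\mid c(st)^k=c\}\in\ZZ_{\geq1}\cup\{\infty\}.\]
Every group of translations is normal in the infinite dihedral group. Hence $m_{s,t}$ is constant on each $\{s,t\}$-residue, and if its value $k$ is finite, then $s$ and $t$ act on this residue through the dihedral group of order $2k$.

Let $\Gamma_J(C)$ be the graph on the $J$-residues in which the residues of $c$ and $cs$ are joined for all $c\in C$ and $s\notin J$. A base chamber $c_0$ will always be fixed, and $d_J(c)$ is the least number of letters outside $J$ in a word $\bu$ with $c_0\bu=c$. This is the distance in $\Gamma_J(C)$ between the residues of $c_0$ and $c$, so we also write $d_J(x)$ for a $J$-residue $x$. A word $\bu$ is \emph{minimal} in $C$ if $\delta(c_0,c_0\bu)=|\bu|$.

\subsection{Coxeter groups}\label{ss:cox}
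Let $(W,S)$ be a Coxeter system with matrix $(m_{s,t})$ and length function $\ell$. Right multiplication makes $W$ a chamber system with base chamber $1$, in which $m_{s,t}(w)=m_{s,t}$ and the $J$-residues are the cosets $wW_J$. Two standard facts will be used (cf.~\cite[\S1.4, \S2.4]{BB}).
\begin{renum}
\item Every word has a subsequence which is a reduced word for the same element. In particular, each $w\in W$ has a reduced word with exactly $d_J(w)$ letters outside $J$.
\item Each coset $wW_J$ has a unique shortest element $g$. It is the only element of the coset with $\ell(gs)>\ell(g)$ for all $s\in J$, and $\ell(gv)=\ell(g)+\ell(v)$ for all $v\in W_J$.
\end{renum}

\subsection{The chambers of a map}\label{ss:flags}
Let $C(G)$ be the set of triangles of the barycentric subdivision of a map $G$. Each triangle has one corner of each type $0,1,2$, namely a vertex, the midpoint of an edge and the centre of a face. Let $s_i$ act by crossing the side opposite to the corner of type $i$. Then $C(G)$ is a chamber system over $\{s_0,s_1,s_2\}$. If $c$ has its corners at the vertex $x$ and at the centre of the face $f$, then
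\begin{equation}\label{eq:m}
m_{s_1,s_2}(c)=\deg x,\qquad m_{s_0,s_1}(c)=\deg f,\qquad m_{s_0,s_2}(c)=2.
\end{equation}
For $J=\{s_1,s_2\}$ the $J$-residues are the vertices of $G$, and the distance in $\Gamma_J(C(G))$ is $d$. The chamber system $C(\Tpq)$ is the Coxeter group $W_{p,q}$ for which the three numbers \eqref{eq:m} are $p$, $q$ and $2$.

\begin{dfn}\label{dfn:gated}
A chamber system $C$ is \emph{gated} if no letter fixes a chamber, and if for every $c_0\in C$ and every residue $R$ of rank one or two there is $g\in R$, the \emph{gate}, such that
\[\delta(c_0,c)=\delta(c_0,g)+\delta_R(g,c)\quad\text{ for all }c\in R.\]
Here $\delta_R$ is the distance in $R$, regarded as a chamber system over its own letters.
\end{dfn}

In a gated system $\delta(c_0,cs)=\delta(c_0,c)\pm1$, and the $\{s,t\}$-residue of $c$ is either a line or a cycle with $2m_{s,t}(c)$ chambers. Coxeter groups are gated, by \S\ref{ss:cox},~(ii). The next proof uses walls, in the way which is customary for even polygonal complexes (cf.~\cite{HP}).

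\begin{pro}\label{pro:gated}
Let $\frac1p+\frac1q\leq\frac12$, and let $G$ be a map on the plane with vertex degrees at least $p$ and face degrees at least $q$. Then $C(G)$ is gated.
\end{pro}
\begin{proof}
Give every chamber the metric of a fixed Euclidean or hyperbolic triangle with angles $\frac\pi p,\frac\pi2,\frac\pi q$ at the corners of type $0,1,2$. The plane becomes a locally finite polyhedral complex with only one shape of triangle, and hence a proper geodesic space. At a corner with angle $\frac\pi m$ there are $2k$ chambers, where $k\geq m$ by \eqref{eq:m}. Thus all links are circles of length at least $2\pi$, and the plane is CAT(0) (cf.~\cite[Thm.~I.7.50, Ch.~II.4--5]{BH}).

Extend a side of a chamber in both directions, leaving $k$ of the $2k$ chambers on either hand at every corner. The resulting path is called a \emph{wall}. Both its angles at a corner are $\frac{k\pi}m\geq\pi$. So it is a local geodesic, and therefore a geodesic line (cf.~\cite[Prop.~II.1.4]{BH}). Being properly embedded, it divides the plane into two half-planes. The closed half-planes are convex, because the wall is convex. Each side of a chamber lies in exactly one wall, and this is the only wall separating the two adjacent chambers. Two distinct walls share no side and have convex intersection, so they meet in at most one point.

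\smallskip
\noindent\textbf{Claim.} The distance $\delta(c,c')$ is the number $N(c,c')$ of walls separating $c$ from $c'$.

\noindent\textit{Proof of the claim.}
Clearly $N(c,c')\leq\delta(c,c')$. Let $K$ be the intersection of the three closed half-planes which contain $c$ and are bounded by the walls through its sides. Near any point of the closed triangle $c$ the set $K$ coincides with $c$. At a corner this holds because each of the two walls concerned passes through that corner only once. Hence $c$ is open and closed in $K$. Since $K$ is convex, $K=c$. Consequently, if $c'\neq c$, one of these three walls separates $c$ from $c'$, i.e., $N(cs,c')=N(c,c')-1$ for some letter $s$. The claim follows by induction.

\smallskip
The claim provides gates in rank one. A residue $R$ of rank two consists of the $2k$ chambers around a corner $z$. The $k$ walls through $z$ have no other point in common, even pairwise. So they cut the plane into $2k$ sectors, each containing one chamber of $R$. Let $g\in R$ lie in the same sector as $c_0$, and let $c\in R$. A wall missing $z$ separates $c_0$ from $c$ exactly if it separates $c_0$ from $g$. A wall through $z$ does not separate $c_0$ from $g$, and precisely $\delta_R(g,c)$ of these walls separate $g$ from $c$. By the claim, $g$ is a gate.
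\end{proof}

\section{The relation $\preceq$ on chamber systems}\label{s:order}
Let $C$ and $C'$ be chamber systems over $S$, with base chambers $c_0$ and $c_0'$. Write $C\preceq C'$ if $C'$ is gated and
\[m_{s,t}(c)\leq m_{s,t}(c')\quad\text{ for all }c\in C,\ c'\in C'\text{ and }s\neq t.\]
No further condition is imposed on $C$. For $c'\in C'$ put $|c'|=\delta(c_0',c')$.

\subsection{Transport of galleries}
For $E\subseteq C$ and $s\in S$ let $E*s=E\cup Es$, and define $E*\bu$ letter by letter. Thus $(E*s)*s=E*s$, and
\[\{c\}*\bu=\{c\bv\mid \bv\text{ is a subsequence of }\bu\}.\]
These operations satisfy every sufficiently long braid relation, even where the letters themselves do not.

\begin{lem}\label{lem:braid}
Suppose that $m_{s,t}(c)\leq m<\infty$ for all $c\in C$. Then $E*[s,t,m]=E*[t,s,m]$ for all $E\subseteq C$.
\end{lem}
\begin{proof}
Let $c\in E$ and $k=m_{s,t}(c)$. Every element of the dihedral group of order $2k$ is represented by $[s,t,k]$ or by an alternating word of length less than $k$. All these words are subsequences of $[s,t,m]$. Hence $E*[s,t,m]$ is the union of the $\{s,t\}$-residues which meet $E$, and this description is symmetric in $s$ and $t$.
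\end{proof}

\begin{pro}\label{pro:A}
Let $C\preceq C'$. There are subsets $A(c')\subseteq C$, for $c'\in C'$, such that $A(c_0')=\{c_0\}$ and
\begin{equation}\label{eq:A}
A(c's)=A(c')*s\quad\text{ whenever }|c's|>|c'|.
\end{equation}
They have the following properties, for every word $\bu$ and every $J\subseteq S$.
\begin{renum}
\item\label{li:sub} $A(c_0'\bu)\subseteq\{c_0\}*\bu$, with equality if $\bu$ is minimal in $C'$.
\item\label{li:dist} If $c\in A(c')$, then $d_J(c)\leq d_J(c')$.
\item\label{li:greedy} There is a subsequence $\bv$ of $\bu$, minimal in $C'$, with $\{c_0\}*\bu=\{c_0\}*\bv=A(c_0'\bv)$.
\end{renum}
\end{pro}
\begin{proof}
The sets are defined by induction on $|c'|$. For $c'\neq c_0'$ choose $s$ with $|c's|<|c'|$, and put $A(c')=A(c's)*s$. Suppose that also $|c't|<|c'|$, where $t\neq s$. Let $R$ be the $\{s,t\}$-residue of $c'$, and let $g$ be its gate. Both neighbours of $c'$ in $R$ are closer to $g$ than $c'$ is. Therefore $R$ is a cycle, with $2m$ chambers say, and $c'$ is opposite to $g$. The two arcs from $g$ to $c'$ are described by $[s,t,m]$ and $[t,s,m]$, and the distance from $c_0'$ increases along each of them. By induction, $A(c's)*s$ and $A(c't)*t$ are the sets $A(g)*[s,t,m]$ and $A(g)*[t,s,m]$, in some order. These agree by Lemma~\ref{lem:braid}, since $C\preceq C'$. So $A(c')$ does not depend on the choice of $s$, and \eqref{eq:A} holds.

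If $|c's|<|c'|$, then $A(c')=A(c's)*s$, and hence
\begin{equation}\label{eq:down}
A(c's)\subseteq A(c')=A(c')*s.
\end{equation}
By \eqref{eq:A} and \eqref{eq:down} one has $A(c's)\subseteq A(c')*s$ in all cases, and \ref{li:sub} follows by induction on $|\bu|$.

For \ref{li:dist}, write $c'=c_0'\bu$, where $\bu$ has $d_J(c')$ letters outside $J$. By \ref{li:sub}, $c=c_0\bv$ for a subsequence $\bv$ of $\bu$, and $\bv$ has at most as many such letters.

For \ref{li:greedy}, start at $c_0'$ and read $\bu$ from left to right. Apply a letter, and keep it, if it increases the distance from $c_0'$; otherwise erase it. By \eqref{eq:down}, an erased letter has no effect on the set obtained so far.
\end{proof}

\subsection{Monotonicity of spheres}
The sets $A(c')$ lead to an injection between the graphs $\Gamma_J$.

\begin{thm}\label{thm:inj}
Let $C\preceq C'$ and $J\subseteq S$, and suppose that one of $C$, $C'$ is a Coxeter group. Then there is an injection $\iota$ from the $J$-residues of $C$ to the $J$-residues of $C'$ such that $d_J(\iota(x))=d_J(x)$ for all $x$.
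\end{thm}
\begin{proof}
For each element $w$ of the Coxeter group $W$ in question, fix a reduced word $\bu_w$ with exactly $d_J(w)$ letters outside $J$ (cf.~\S\ref{ss:cox}).

\smallskip
\noindent\textit{Case 1: $C'=W$.}
Let $x$ be a $J$-residue of $C$. Apply Prop.~\ref{pro:A},~\ref{li:greedy} to a word with $d_J(x)$ letters outside $J$ which takes $c_0$ into $x$. This gives $w\in W$ with
\begin{equation}\label{eq:cand}
A(w)\cap x\neq\emptyset\quad\text{ and }\quad d_J(w)\leq d_J(x).
\end{equation}
Choose a shortest $w$ satisfying \eqref{eq:cand}, and put $\iota(x)=wW_J$. By Prop.~\ref{pro:A},~\ref{li:dist}, $d_J(w)=d_J(x)$.

Suppose that $\ell(ws)<\ell(w)$ for some $s\in J$. Then $A(w)=A(ws)*s$ and $xs=x$, so $ws$ satisfies \eqref{eq:cand} as well. This is impossible. Hence $w$ is the shortest element of $\iota(x)$.

Since $A(w)=\{c_0\}*\bu_w$, there is a subsequence $\bv$ of $\bu_w$ with $c_0\bv\in x$. By Prop.~\ref{pro:A},~\ref{li:greedy}, one has $c_0\bv\in A(w')$ for an element $w'$ represented by a subsequence of $\bv$. Then $d_J(w')\leq d_J(w)$, so $w'$ satisfies \eqref{eq:cand}. The choice of $w$ gives $|\bu_w|=\ell(w)\leq\ell(w')\leq|\bv|$, that is, $\bv=\bu_w$. Thus $\iota(x)$ determines $w$, and $x$ is the residue of $c_0\bu_w$. This proves that $\iota$ is injective.

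\smallskip
\noindent\textit{Case 2: $C=W$.}
Let $w$ be the shortest element of a coset $x$, and let $\iota(x)$ be the $J$-residue of $c_0'\bu_w$. Let $\bv$ be the subsequence of $\bu_w$ given by Prop.~\ref{pro:A},~\ref{li:greedy}. As $w\in\{1\}*\bu_w=\{1\}*\bv$ and $\bu_w$ is reduced, $\bv=\bu_w$. Hence
\begin{equation}\label{eq:top}
w\in A(c_0'\bu_w).
\end{equation}
By Prop.~\ref{pro:A},~\ref{li:dist}, this gives $d_J(x)\leq d_J(\iota(x))$. The opposite inequality holds by the choice of $\bu_w$.

Suppose that $\iota(y)=\iota(x)$, and let $w'$ be the shortest element of $y$. Then $c_0'\bu_{w'}=c_0'\bu_w\bz$ for a word $\bz$ in $J$. By \eqref{eq:top} and Prop.~\ref{pro:A},~\ref{li:sub}, $w'\in\{1\}*\bu_w\bz$. So $y$ contains an element represented by a subsequence $\bv'$ of $\bu_w$, and $\ell(w')\leq|\bv'|\leq\ell(w)$. By symmetry $\ell(w')=\ell(w)$. Therefore $\bv'=\bu_w$, and $y=x$.
\end{proof}

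\begin{remark}\label{rem:credit}
\begin{renum}
\item If both systems are Coxeter groups and $J=\emptyset$, the injection of Case~2 is the one in the proof of \cite[Thm.~A]{Te}. The induction in Prop.~\ref{pro:A} is the classical argument of Matsumoto and Tits, and it replaces the use of the word problem there.
\item For $C=W$ the set $\{1\}*\bu$ is the Bruhat interval below the Demazure product of $\bu$ (cf.~\cite[\S3]{KM}). Related maps between finite Coxeter groups with comparable matrices were studied by Reading (cf.~\cite{Re}).
\end{renum}
\end{remark}

\section{The growth of tessellations}\label{s:growth}

\begin{thmx}\label{thm:bishop}
Let $p,q\geq3$, and let $G$ be a map with vertex degrees at most $p$ and face degrees at most $q$. Then $a_n(G,x)\leq a_n(\Tpq)$ for all vertices $x$ and all $n\in\NN_0$. In particular, $\omega(G)\leq\omega(\Tpq)$.
\end{thmx}
\begin{proof}
By \eqref{eq:m}, $C(G)\preceq W_{p,q}$. Choose the base chamber with a corner at $x$, and apply Thm.~\ref{thm:inj} with $J=\{s_1,s_2\}$.
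\end{proof}

\begin{thmx}\label{thm:guenther}
Let $\frac1p+\frac1q\leq\frac12$, and let $G$ be a map on the plane with vertex degrees at least $p$ and face degrees at least $q$. Then $a_n(G,x)\geq a_n(\Tpq)$ for all vertices $x$ and all $n\in\NN_0$. In particular, $\omega(G)\geq\omega(\Tpq)$.
\end{thmx}
\begin{proof}
By \eqref{eq:m} and Prop.~\ref{pro:gated}, $W_{p,q}\preceq C(G)$. Apply Thm.~\ref{thm:inj} as before.
\end{proof}

Both bounds are attained by $\Tpq$. The quotients of $T_{6,3}$ on the torus show that Theorem~\ref{thm:guenther} does not extend to arbitrary surfaces.

\begin{exa}\label{exa:high}
Consider a connected combinatorial $d$-manifold without boundary, $d\geq2$, in which every $(d-2)$-simplex lies in at most $k$ facets. Its flags form a chamber system $C$ over $\{s_0,\dots,s_d\}$, where $s_i$ changes the face of dimension $i$. One has $C\preceq W$ for the Coxeter group $W=[3,\dots,3,k]$. The graph $\Gamma_J(C)$ is the edge graph if $J=S\setminus\{s_0\}$, and the dual graph if $J=S\setminus\{s_d\}$. By Thm.~\ref{thm:inj}, the spheres of either graph are bounded by the corresponding ones of the regular honeycomb $\{3,\dots,3,k\}$.

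For $d=3$ and $k=5$ the model is the $600$-cell, and one recovers the bound $5$ on the edge diameter (cf.~\cite{Tr}). For $d=3$ and $k=6$ the dual graph is compared with that of the tiling of hyperbolic space by regular ideal tetrahedra. In the same way, let a PL $d$-manifold be cubulated with at most four cubes around each face of codimension two. Then the spheres of its dual graph are no larger than those of $\ZZ^d$.
\end{exa}

\section{Random walks}\label{s:walks}

\subsection{Lazy walks on residues}\label{ss:lazy}
Let $C$ be a chamber system, and let $J\subsetneq S$ be such that all $J$-residues are finite. Consider two random moves on $C$.
\begin{renum}
\item For $s\in S$, the \emph{$s$-move} sends $c$ to $c$ or to $cs$, with probability $\frac12$ each.
\item The \emph{$J$-shuffle} sends $c$ to a uniformly distributed chamber of its $J$-residue.
\end{renum}
Start at $c_0$ with a $J$-shuffle. Then, in each step, choose $s\in S\setminus J$ uniformly, and perform an $s$-move followed by a $J$-shuffle. The successive $J$-residues form a Markov chain, the \emph{lazy walk on $\Gamma_J(C)$}. For $C=C(G)$ and $J=\{s_1,s_2\}$ it is the lazy random walk of \S\ref{s:maps}, since every half-edge at a vertex belongs to exactly two of the chambers at that vertex.

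Lyons and White used the Bruhat order to compare walks with different rates on one Coxeter group (cf.~\cite{LW}). Here the sets $A(c')$ play the role of that order, between two different systems.

\begin{thm}\label{thm:coupling}
Let $C\preceq C'$, and let $J\subsetneq S$ be such that all $J$-residues of $C$ and $C'$ are finite. Then the lazy walks $(X_n)$ on $\Gamma_J(C)$ and $(X_n')$ on $\Gamma_J(C')$ can be coupled so that $d_J(X_n)\leq d_J(X_n')$ for all $n\in\NN_0$.
\end{thm}
\begin{proof}
Let $\mathcal A=\{(c,c')\in C\times C'\mid c\in A(c')\}$. It contains $(c_0,c_0')$. By Prop.~\ref{pro:A},~\ref{li:dist}, it suffices to show that, from any pair $(c,c')\in\mathcal A$, each of the two moves can be performed in both systems simultaneously without leaving $\mathcal A$.

Let $s\in S$, and write $\{c',c's\}=\{c'_-,c'_+\}$ with $|c'_-|<|c'_+|$. By \eqref{eq:A},
\[c\in A(c')\subseteq A(c'_+)=A(c'_-)\cup A(c'_-)s.\]
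Hence one of $c$, $cs$ lies in $A(c'_-)$. Call it $c_-$, and put $c_+=c_-s\in A(c'_+)$. Move to $(c_-,c'_-)$ or to $(c_+,c'_+)$, with probability $\frac12$ each. Both pairs lie in $\mathcal A$, and each coordinate has performed an $s$-move.

If $J=\emptyset$ the shuffle is trivial. Otherwise let $R$ and $R'$ be the $J$-residues of $c$ and $c'$. Perform $k$ coupled $s$-moves, with letters chosen independently and uniformly in $J$. This yields a probability measure $\nu_k$ on the finite set $\mathcal A\cap(R\times R')$. Each coordinate follows an irreducible, aperiodic Markov chain with symmetric transition matrix. So the marginals of $\nu_k$ converge to the uniform distributions on $R$ and $R'$. Any limit point of $(\nu_k)$ is a coupling of the two $J$-shuffles supported on $\mathcal A$.
\end{proof}

\begin{thmx}\label{thm:walk}
Let $(X_n)$ and $(Y_n)$ be the lazy random walks on $G$ and $\Tpq$, started at $x$ and $o$.
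\begin{renum}
\item If $G$ is as in Theorem~\ref{thm:bishop}, there is a coupling with $d(x,X_n)\leq d(o,Y_n)$ for all $n$.
\item If $G$ is as in Theorem~\ref{thm:guenther}, there is a coupling with $d(x,X_n)\geq d(o,Y_n)$ for all $n$.
\end{renum}
\end{thmx}
\begin{proof}
As in \S\ref{s:growth}, one has $C(G)\preceq W_{p,q}$ in the first case and $W_{p,q}\preceq C(G)$ in the second. Apply Thm.~\ref{thm:coupling} with $J=\{s_1,s_2\}$.
\end{proof}

\begin{cor}\label{cor:spec}
\begin{renum}
\item If $G$ is as in Theorem~\ref{thm:bishop}, then for all $n,r\in\NN_0$
\[\PP(X_n=x)\geq\PP(Y_n=o),\qquad\rho_r(G,x)\geq\rho_r(\Tpq),\qquad\rho(G)\geq\rho(\Tpq).\]
\item If $G$ is as in Theorem~\ref{thm:guenther}, the three opposite inequalities hold.
\item If $G$ is as in Theorem~\ref{thm:bishop}, finite and of diameter at least $2r+2$, then the second largest eigenvalue of $P$ is at least $\rho_r(\Tpq)$.
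\end{renum}
\end{cor}
\begin{proof}
The inequalities for return probabilities are immediate from Thm.~\ref{thm:walk}. Since the coupling holds at all times simultaneously, \eqref{eq:exit} gives those for $\rho_r$, and taking suprema gives those for $\rho$.

In (iii) there are two balls of radius $r$ which are disjoint and not joined by an edge. Extend the top eigenfunctions of their restricted matrices by zero. By (i), the Rayleigh quotient of $P$ is at least $\rho_r(\Tpq)$ on the two-dimensional span of these functions. The min-max principle concludes the proof.
\end{proof}

\begin{remark}
\begin{renum}
\item Running the lazy walks at the times of a common Poisson process gives the same comparison for continuous time. Thus Cor.~\ref{cor:spec} is a discrete form of the theorems of \cite{CY,DGM,Che}. It also shows that $\rho(\Tpq)$ is non-increasing in both $p$ and $q$.
\item Laziness cannot be omitted. At even times the return probability of the simple random walk tends to $\frac16$ on the triangular prism, and to $\frac14$ on the cube $T_{3,4}$.
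\end{renum}
\end{remark}

\subsection{Walks on Coxeter groups}
Following \cite{McM,Te}, write $(W,S)\preceq(W',S')$ if $S$ can be identified with a subset of $S'$ so that $m_{s,t}\leq m'_{s,t}$ for all $s,t\in S$. Let $(Z_t)_{t\geq0}$ be the walk on $W$ which starts at $1$ and is multiplied by each $s\in S$ at rate one. Let $\lambda(W,S)$ be the bottom of the spectrum of $\sum_{s\in S}(1-s)$ on $\ell^2(W)$, so that
\begin{equation}\label{eq:lambda}
\lambda(W,S)=-\lim_{t\to\infty}t^{-1}\log\PP(Z_t=1).
\end{equation}
McMullen showed that there are exactly $38$ minimal elements among the irreducible Coxeter systems which are neither spherical nor affine, and every such system dominates one of them (cf.~\cite[Thm.~6.6]{McM}, \cite[\S3]{Te}). Terragni's reduction to this list now applies to $\lambda$.

\begin{thmx}\label{thm:cox}
If $(W,S)\preceq(W',S')$, then the walks on $W$ and $W'$ can be coupled so that $\ell(Z_t)\leq\ell'(Z_t')$ for all $t\geq0$. In particular,
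\[\PP(Z_t=1)\geq\PP(Z_t'=1)\quad\text{ and }\quad\lambda(W,S)\leq\lambda(W',S').\]
Among the irreducible systems which are neither spherical nor affine, $\lambda$ has a positive minimum, and this is attained at one of the $38$ minimal systems.
\end{thmx}
\begin{proof}
Let the letters in $S'\setminus S$ act trivially on $W$. Then $W$ is a chamber system over $S'$, and $m_{s,t}(w)\leq2$ unless $s,t\in S$. Hence $W\preceq W'$ in the sense of \S\ref{s:order}. Apply Thm.~\ref{thm:coupling} with $J=\emptyset$, and perform the steps at the times of a Poisson process of rate $2|S'|$. This gives the coupling, and the inequalities follow from it and from \eqref{eq:lambda}.

The groups of the $38$ minimal systems are non-amenable (cf.~\cite{dlH}), so $\lambda$ is positive for each of them by Kesten's criterion (cf.~\cite{Ke}). The last assertion follows by monotonicity.
\end{proof}

We have not determined which of the $38$ systems attains the minimum.

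\subsection{A conjecture}
Angel, Benjamini and Horesh conjectured that the site percolation threshold of a plane triangulation with degrees at least $6$ does not exceed that of $T_{6,3}$ (cf.~\cite{ABH}, and \cite{HaP} for partial results). Theorems~\ref{thm:guenther} and~\ref{thm:walk} are the corresponding statements for growth and for random walks. The coupling of \S\ref{s:walks} follows a single chamber in each system, and it does not compare percolation clusters. We therefore leave the following analogue open.

\begin{conjx}
If $(W,S)\preceq(W',S')$, then the site and bond percolation thresholds of the Cayley graph of $(W',S')$ are at most the corresponding ones of $(W,S)$.
\end{conjx}

\end{document}
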